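\documentclass{article}
\usepackage{mathtools,amssymb,amsthm,fullpage}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\BDO}{\mathrm{BDO}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\Ainf}{A$_\infty$}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\prop}{prop}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

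\begin{document}

\title{Limit operators on metric measure spaces without bounded geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the metric measure spaces and the exponents $1\le p\le\infty$ for which the Fredholm property of band-dominated operators on (subspaces of) $L_p$ is equivalent to the invertibility of their limit operators. For $p\in\{1,\infty\}$ the equivalence holds on every space. For $1<p<\infty$ it holds if and only if the space has property A. Bounded geometry, properness and shifts are not needed. We also determine when the inverses of the limit operators are automatically uniformly bounded, and we compute the essential norm exactly. On the way we show that property A, metric sparsification and operator norm localization are equivalent for all separable metric spaces.

\medskip
MSC2020: Primary: 47A53; Secondary: 47B35, 47L10, 51F30

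Key words: limit operators, Fredholm, essential norm, property A, metric sparsification
\end{abstract}

\section{Introduction}

The limit operators of a band-dominated operator $A$ over a metric measure space $(X,d,\mu)$ describe how $A$ acts near points that escape to infinity. Their theory is centred on the relation between three statements:
\begin{itemize}
\item[(a)] $A$ is Fredholm.
\item[(b)] The limit operators of $A$ are invertible, with uniformly bounded inverses.
\item[(c)] The limit operators of $A$ are invertible.
\end{itemize}

On $\ell_p(\Z^n)$ the equivalence of (a) and (b) is classical \cite{RRS}, and that of (b) and (c) is due to Lindner and Seidel \cite{LS}. Following Roe's work on exact groups \cite{Roe}, \v{S}pakula and Willett \cite{SW} proved all three equivalent for $1<p<\infty$ on discrete spaces of bounded geometry with Yu's property A \cite{Yu}. They also showed that property A is necessary in their setting, using the Hilbert space ghost operators of \cite{RW}. Zhang \cite{Zh} added $p\in\{1,\infty\}$, again under property A. For $p=2$ see also \cite{Ge,GQW}, and for non-reflexive Fock spaces see \cite{Fu}. Chung and Du \cite{CD} recently showed that, at the extreme exponents, the ideals of the uniform Roe algebra of a uniformly locally finite space can be classified without property A.

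We start from the theorem of Hagger and Seifert \cite[Theorem 4.38]{HS}, which covers sequence spaces, Fock spaces and Bergman spaces at once. It gives the equivalence of (a), (b) and (c) on the range of a locally compact band-dominated projection $P$ on $L_p(X,\mu)$. It requires that $1<p<\infty$, that $X$ is proper, has bounded geometry and has property A, and that a continuous family of isometries, compatible with $\mu$ and $P$, moves a base point to every other point.

We find out which of these hypotheses are needed. Let $X$ be any unbounded separable metric space and $\mu$ any $\sigma$-finite Borel measure of full support. Functions may take values in any Banach space. Theorems \ref{thm:main} and \ref{thm:necessity} give the following answer.
\begin{itemize}
\item[(I)] If $p\in\{1,\infty\}$, then (a), (b) and (c) are always equivalent.
\item[(II)] If $1<p<\infty$, then they are equivalent for all $P$ and $A$ if and only if $X$ has property A. Without property A, even (b) does not imply (a).
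\item[(III)] If $1<p<\infty$, then (b) and (c) are equivalent for all $P$ and $A$ if and only if $X$ has the weaker property \Ainf{} of Definition \ref{def:A}.
\end{itemize}
Local compactness of $P$ can be dropped as well, provided that one further operator $A_\loc$, which describes $A$ on bounded sets, is required to be invertible. Moreover, the two-sided estimate of the essential norm in \cite[Theorem 4.23]{HS}, which loses a factor $\norm{P}$, becomes an equality (Theorem \ref{thm:norm}). We work with ordinary Fredholmness throughout. The $\mathcal{P}$-Fredholmness of rich operators with infinite-dimensional coefficients, studied in \cite{LS,SW,Zh}, is not addressed.

In the absence of shifts we define limit operators inside an ultrapower, as Guo, Qian and Wang \cite{GQW} do on $\ell_2$ over uniformly locally finite spaces. Under the assumptions of \cite{HS} they are the usual ones (Section \ref{sec:shifts}). Two arguments make the greater generality possible. One is a majority vote, which derives the metric sparsification property of \cite{CTWY} from property A. This implication and its converse are proved under bounded geometry in \cite{BNSWW,Sa}, and we are not aware of an earlier proof without it. The other is a way of patching local solutions for $p\in\{1,\infty\}$ that uses no geometry at all.

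Section \ref{sec:A} contains the geometry and Section \ref{sec:BDO} applies it to band-dominated operators. The Fredholm criterion and the norm formula are proved in Section \ref{sec:limit}, and the converse statements in Section \ref{sec:necessity}. Section \ref{sec:applications} discusses special cases.

We write $\calL(\cdot)$ and $\calK(\cdot)$ for the bounded and the compact operators. A bounded function is identified with its multiplication operator. The metric space $(X,d)$ is always separable and unbounded, with base point $o$. Closed balls are denoted by $B[z,r]$, and $N_r(F):=\{y:\dist(y,F)<r\}$. The cutoff function
\[\chi_{z,r}(y):=\min\{1,\max\{0,2-d(y,z)/r\}\}\]
is $\frac1r$-Lipschitz, equals $1$ on $B[z,r]$ and vanishes outside $B[z,2r]$. We fix a countable partition $(X_j)$ of $X$ into non-empty Borel sets of diameter at most $1$.

\section{On property A and sparsification}\label{sec:A}

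\begin{definition}\label{def:A}
A Borel set $Z\subseteq X$ is \emph{$(R,\varepsilon,S)$-decomposable} if there are countably many Borel functions $\varrho_j\colon Z\to[0,1]$ with $\sum_j\varrho_j=1$, $\diam\{\varrho_j>0\}\le S$ and
\[\sum_j|\varrho_j(y)-\varrho_j(z)|\le\varepsilon\qquad(y,z\in Z,\ d(y,z)\le R).\]
The space $X$ has \emph{property A} if for all $R,\varepsilon>0$ it is $(R,\varepsilon,S)$-decomposable for some $S$. It has \emph{property \Ainf} if for all $R,\varepsilon>0$ there is an $S$ with the following property: for every $t>0$ there is a bounded set $K$ such that all Borel sets $Z\subseteq X\setminus K$ with $\diam Z\le t$ are $(R,\varepsilon,S)$-decomposable.
\end{definition}

Our property A amounts to conditions (i)--(iii) of property A$'$ in \cite[Definition 2.3]{HS}. For discrete spaces of bounded geometry it is Yu's property A \cite[Theorem 1.2.4]{Wi1}. Decomposability passes to subsets, so A implies \Ainf. Weakenings of property A in a similar spirit appear in \cite{Pi}.

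\begin{definition}[cf.\ \cite{CTWY}]
A Borel set $Z$ is \emph{$(R,\varepsilon,S)$-sparsifiable} if for every finite Borel measure $m$ on $Z$ there are countably many Borel sets $F_k\subseteq Z$ such that $\diam F_k\le S$, points of different $F_k$ have distance greater than $R$, and $m(Z\setminus\bigcup_kF_k)\le\varepsilon m(Z)$. The space $X$ has the \emph{metric sparsification property} if for all $R,\varepsilon>0$ it is $(R,\varepsilon,S)$-sparsifiable for some $S$.
\end{definition}

Decomposability controls pairs of points, whereas sparsification concerns whole balls. Without bounded geometry one cannot pass from pairs to balls by counting. We use two scales instead.

\begin{proposition}\label{prop:sparse}
If $Z$ is $(R,\frac13,S_1)$-decomposable and $(S_1,\frac\varepsilon3,S_2)$-decomposable, then it is $(R,\varepsilon,2S_1+S_2)$-sparsifiable.
\end{proposition}

\begin{proof}
Let $(\varrho_j)$ and $(\sigma_k)$ be the two partitions of unity, in this order. We first round $(\sigma_k)$ to a random partition by the known method of exponential clocks (see \cite{BNS}). Let $(e_k)$ be independent standard exponential random variables. Let $\kappa(y)$ be the index that strictly minimizes $e_k/\sigma_k(y)$, if there is one. If $\sigma_k(y),\sigma_k(z)>0$, then conditioning on $e_k$ gives
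\[\Pr\bigl(\kappa(y)=\kappa(z)=k\bigr)=\Bigl(\sum_i\max\Bigl\{\frac{\sigma_i(y)}{\sigma_k(y)},\frac{\sigma_i(z)}{\sigma_k(z)}\Bigr\}\Bigr)^{-1}\ge\frac{\min\{\sigma_k(y),\sigma_k(z)\}}{\sum_i\max\{\sigma_i(y),\sigma_i(z)\}}.\]
With $a:=\sum_k|\sigma_k(y)-\sigma_k(z)|$, the right-hand sides add up to $(1-\frac a2)/(1+\frac a2)\ge1-a$. Hence each $\kappa(y)$ is almost surely defined (take $z=y$), and
\begin{equation}\label{eq:clocks}
\Pr\bigl(\kappa(y)\ne\kappa(z)\bigr)\le\sum_k|\sigma_k(y)-\sigma_k(z)|.
\end{equation}

Discard those $\varrho_j$ that vanish identically, choose $z_j$ with $\varrho_j(z_j)>0$, and define the random Borel sets
\[F_k:=\Bigl\{y\in Z:\sum_{j:\,\kappa(z_j)=k}\varrho_j(y)>\tfrac23\Bigr\}.\]
Every point of $F_k$ is within $S_1$ of a point of $\{\sigma_k>0\}$, so $\diam F_k\le2S_1+S_2$. Let $y\in F_k$ and $z\in F_l$ with $k\ne l$. The sum defining $F_k$ exceeds $\frac23$ at $y$ and is less than $\frac13$ at $z$. Thus $\sum_j|\varrho_j(y)-\varrho_j(z)|>\frac13$, and so $d(y,z)>R$.

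Now fix $y\in Z$. If $\varrho_j(y)>0$, then $d(y,z_j)\le S_1$. By \eqref{eq:clocks}, the random variable $\sum_{j:\,\kappa(z_j)\ne\kappa(y)}\varrho_j(y)$ therefore has expectation at most $\frac\varepsilon3$. When it is less than $\frac13$, we have $y\in F_{\kappa(y)}$. Markov's inequality yields $\Pr(y\notin\bigcup_kF_k)\le\varepsilon$. By Fubini's theorem, some outcome satisfies $m(Z\setminus\bigcup_kF_k)\le\varepsilon m(Z)$.
\end{proof}

If decomposability fails, we find a weighted graph in which all sets of small diameter expand. The minimax and removal arguments below have bounded degree counterparts in \cite{BNSWW,El}.

\begin{proposition}\label{prop:graph}
Suppose that $Z$ is not $(R,\varepsilon,2S+2)$-decomposable. Then there are a finite non-empty set $W\subseteq Z$ and a symmetric function $w\colon W\times W\to[0,\infty)$ with the following properties: $w(u,v)=0$ unless $0<d(u,v)\le R+2$, the numbers $\deg u:=\sum_{v\in W}w(u,v)$ are positive, and
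\begin{equation}\label{eq:expansion}
\sum_{u\in F}\sum_{v\in W\setminus F}w(u,v)>\frac\varepsilon4\sum_{u\in F}\deg u\qquad(\varnothing\ne F\subseteq W,\ \diam F\le S).
\end{equation}
\end{proposition}

\begin{proof}
Call a pair $\{u,v\}$ \emph{short} if $0<d(u,v)\le R+2$, and a partition \emph{admissible} if its classes have diameter at most $S$. Suppose that every finite subset of $Z$ has a random admissible partition which separates each short pair with probability at most $\frac\varepsilon2$. Enumerate a countable dense subset of $Z$ as $z_1,z_2,\dots$ and take such a random partition of its first $n$ points. Let $\varrho^n_j(z_i)$ be the probability that $z_j$ is the first element of the class of $z_i$. For fixed $i$ this is a probability vector supported in $\{j\le i\}$. Along a subsequence of $n$ it therefore converges, for every $i$, to a probability vector $(\varrho_j(z_i))_j$. The two vectors belonging to a short pair have $\ell_1$-distance at most $\varepsilon$. Assign to $y\in Z$ the vector of the first $z_i$ with $d(y,z_i)\le1$. The $j$-th coordinate then vanishes outside $B[z_j,S+1]$, so $Z$ is $(R,\varepsilon,2S+2)$-decomposable, contrary to the hypothesis.

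Hence some finite $W_0\subseteq Z$ has no such random partition. By the minimax theorem there is a probability weight $w$ on the short pairs of $W_0$ such that every admissible partition separates pairs of total weight greater than $\frac\varepsilon2$.

We claim that the restriction of $w$ to some non-empty $W\subseteq W_0$ satisfies \eqref{eq:expansion}. If not, start with $W=W_0$ and repeatedly remove a set $F$ that violates \eqref{eq:expansion} for the current $W$, until nothing is left. In each step, the pairs between $F$ and $W\setminus F$ weigh at most $\frac\varepsilon2$ times as much as the pairs in $W$ that meet $F$. Each pair is of the latter kind in exactly one step. The removed sets thus form an admissible partition that separates weight at most $\frac\varepsilon2$, a contradiction. Finally, \eqref{eq:expansion} with $F=\{u\}$ shows that $\deg u>0$.
\end{proof}

\begin{lemma}\label{lem:far}
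If $X$ does not have property A, then there are $R,\varepsilon>0$ such that $X\setminus B[o,t]$ is not $(R,\varepsilon,S)$-decomposable for any $t,S>0$.
\end{lemma}

\begin{proof}
Choose $R,\varepsilon$ such that $X$ is not $(R,3\varepsilon,S)$-decomposable for any $S$. Suppose that $(\varrho_j)$ shows $X\setminus B[o,t]$ to be $(R,\varepsilon,S)$-decomposable. We may assume $t\ge R/\varepsilon$. Then $\chi_{o,t}$ and the functions $(1-\chi_{o,t})\varrho_j$, extended by zero, show that $X$ is $(R,3\varepsilon,\max\{S,4t\})$-decomposable.
\end{proof}

\begin{remark}\label{rem:homogeneous}
If the isometries of $X$ act transitively, then \Ainf{} implies A. Indeed, every finite set can be moved away from any bounded set, so all finite sets are $(R+2,\frac\varepsilon2,S)$-decomposable with the same $S$. Now use \eqref{eq:clocks} and the first paragraph of the proof of Proposition \ref{prop:graph}.
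\end{remark}

\section{Band-dominated operators and localization}\label{sec:BDO}

\begin{assumption}[Space]\label{ass:space}
Let $\mu$ be a $\sigma$-finite Borel measure on $X$ that is positive on non-empty open sets. Let $E\ne\{0\}$ be a complex Banach space, $1\le p\le\infty$ and $Y:=L_p(X,\mu;E)$.
\end{assumption}

We say that $f\in Y$ is \emph{supported in} a Borel set $F$ if $f=\1_Ff$. For $T\in\calL(Y)$ let $\prop(T)$ be the supremum of $\dist(F,G)$ over the Borel sets with $\1_FT\1_G\ne0$. If $\prop(T)<R$, then $T$ maps functions supported in $G$ to functions supported in $N_R(G)$. The \emph{band operators}, those with $\prop(T)<\infty$, form an algebra. Its norm closure $\BDO^p$ consists of the \emph{band-dominated operators}. Put
\[\eta_T(r):=\sup\bigl\{\norm{T\chi-\chi T}:\ \chi\colon X\to[0,1]\text{ is $\tfrac1r$-Lipschitz}\bigr\}.\]
The next estimate is well known (cf.\ \cite{ST}).

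\begin{lemma}\label{lem:commutator}
If $T\in\BDO^p$, then $\eta_T(r)\to0$ as $r\to\infty$.
\end{lemma}

\begin{proof}
By approximation we may assume $\prop(T)<R<\infty$. Given $\chi$, put $\delta:=R/r$, $F_k:=\{k\delta\le\chi<(k+1)\delta\}$ and $\tilde\chi:=\sum_kk\delta\1_{F_k}$. Since $\dist(F_k,F_l)\ge R$ for $|k-l|\ge2$,
\[\tilde\chi T-T\tilde\chi=\delta\sum_k\1_{F_{k+1}}T\1_{F_k}-\delta\sum_k\1_{F_k}T\1_{F_{k+1}}.\]
The $F_k$ are disjoint, so both sums have norm at most $\norm T$. As $|\chi-\tilde\chi|\le\delta$, we get $\eta_T(r)\le4R\norm T/r$.
\end{proof}

Sparsification is used to localize norms in \cite{CTWY} and lower norms in \cite{SW}. We need a version that contains both. For $T_1,T_2\in\BDO^p$ and $0\ne g\in Y$ let
\begin{equation}\label{eq:tau}
\tau(g):=\frac{\norm{T_1g}}{\norm g+\norm{T_2g}}.
\end{equation}
Call a Borel set $Z$ \emph{$(\delta,s)$-good} if for every $g\ne0$ supported in $Z$ there is a $g'\ne0$, supported in a subset of $Z$ of diameter at most $s$, with $\tau(g')\ge\tau(g)-\delta$.

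\begin{lemma}\label{lem:localization}
Let $T_1,T_2\in\BDO^p$ and $\delta>0$.
\begin{itemize}
\item[(i)] If $p=\infty$ or $X$ has property A, then there is an $s$ such that all Borel sets are $(\delta,s)$-good.
\item[(ii)] If $X$ has property \Ainf, then there is an $s$ such that, for every $t$, all Borel sets of diameter at most $t$ outside some bounded set $K(\delta,t)$ are $(\delta,s)$-good.
\end{itemize}
\end{lemma}

\begin{proof}
Let $p<\infty$. By Proposition \ref{prop:sparse} it suffices to find $R$ and $\varepsilon$ such that, for every $s$, each $(2R,\varepsilon,s)$-sparsifiable set $Z$ is $(\delta,s)$-good. The quotient \eqref{eq:tau} is invariant under scaling of $g$. It is uniformly continuous in $(T_1,T_2,g)$ when $T_1,T_2$ stay bounded and $\frac12\le\norm g\le1$. After decreasing $\delta$ we may therefore assume that $T_1,T_2$ are band operators, of propagation less than $R$, say. For the same reason there is an $\varepsilon\le2^{-p}$ such that $\tau(g_0)>\tau(g)-\delta$ whenever $\norm{g_0}\le\norm g=1$ and $\norm{g-g_0}^p\le\varepsilon$.

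Given a unit vector $g$ supported in $Z$, take sets $F_k$ ($k\ge1$) for the measure $\norm{g(\cdot)}_E^p\,\mathrm d\mu$. Put $g_k:=\1_{F_k}g$ and $g_0:=\sum_{k\ge1}g_k$, and let $\tau^*$ be the supremum of $\tau(g_k)$ over the non-zero $g_k$ with $k\ge1$. The sets $N_R(F_k)$ are disjoint, so Minkowski's inequality gives
\begin{equation}\label{eq:pieces}
\norm{T_1g_0}=\Bigl(\sum_{k\ge1}\norm{T_1g_k}^p\Bigr)^{1/p}\le\tau^*\Bigl(\sum_{k\ge1}(\norm{g_k}+\norm{T_2g_k})^p\Bigr)^{1/p}\le\tau^*(\norm{g_0}+\norm{T_2g_0}).
\end{equation}
Thus $\tau^*\ge\tau(g_0)>\tau(g)-\delta$, and one of the $g_k$ serves as $g'$.

Let $p=\infty$. Put $\gamma:=\delta/(\norm{T_1}+2)$, choose $r\ge1$ with $\eta_{T_1}(r),\eta_{T_2}(r)\le\gamma$, and let $s:=4r$. Let $\norm g=1$. If $\tau(g)\le\delta$, any non-zero restriction of $g$ to a ball of radius $1$ will do. Otherwise $\norm{T_1g}>2\gamma$. By separability there is a $z$ with $\norm{\chi_{z,r}T_1g}\ge\norm{T_1g}-\gamma$. Then $g':=\chi_{z,r}g$ satisfies
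\[\norm{T_1g'}\ge\norm{T_1g}-2\gamma>0,\qquad\norm{g'}+\norm{T_2g'}\le1+\norm{T_2g}+\gamma,\]
and hence $\tau(g')\ge\tau(g)-\delta$.
\end{proof}

\section{Limit operators}\label{sec:limit}

Besides Assumption \ref{ass:space} we make only one further standing assumption.

\begin{assumption}[Projection]\label{ass:projection}
Let $P\in\BDO^p$ be a projection. Put $M^p:=\ran P$, $Q:=I-P$ and $\calA^p:=\{A\in\calL(M^p):AP\in\BDO^p\}$.
\end{assumption}

The choice $P=I$ is allowed. We call $P$ \emph{locally compact} if $P\1_K$ is compact for all bounded Borel sets $K$.

Fix a free ultrafilter $\U$ on $\N$. The ultrapower $Y^\U$ consists of the classes $[f_n]$ of bounded sequences in $Y$, with norm $\lim_\U\norm{f_n}$. For a sequence $x=(x_n)$ in $X$ let $Y_x\subseteq Y^\U$ be the closure of
\[\bigl\{[f_n]:\text{there is an $r$ such that each $f_n$ is supported in $B[x_n,r]$}\bigr\}.\]
The contractions $\chi_r[f_n]:=[\chi_{x_n,r}f_n]$ map $Y^\U$ into $Y_x$, and $\chi_rf\to f$ as $r\to\infty$ exactly when $f\in Y_x$. For $T\in\BDO^p$ the formula $T_x[f_n]:=[Tf_n]$ defines an operator on $Y_x$. This is clear for band operators and follows in general by approximation. The map $T\mapsto T_x$ is a contractive unital homomorphism.

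Let $\Omega$ be the set of sequences $x$ with $d(o,x_n)\to\infty$. We also use the constant sequence $o$. The space $Y_o$ contains, as constant sequences, the closure $Y_{\mathrm c}$ in $Y$ of the functions with bounded support. This subspace is invariant, so $T_o$ induces an operator $T_\loc$ on $Y_o/Y_{\mathrm c}$. Quotients of this kind go back to Sadovskii \cite{Sad}.

\begin{definition}
Let $A\in\calA^p$. The \emph{limit operators} of $A$ are $A_x:=(AP)_x|_{\ran P_x}$ for $x\in\Omega$. We also put $A_\loc:=(AP)_\loc|_{\ran P_\loc}$.
\end{definition}

The operator on the zero space counts as invertible. If $P$ is locally compact, then $Pf_n$ converges along $\U$ to an element of $Y_{\mathrm c}$ whenever the bounded sequence $(f_n)$ is supported in a fixed ball. In this case $P_\loc=0$, and \emph{the invertibility of $A_\loc$ is automatic}.

As in \cite{HS}, let $\hat A:=AP+Q\in\BDO^p$. Then $\hat A=A\oplus I$, $\hat A_x=A_x\oplus I$ and $\hat A_\loc=A_\loc\oplus I$. If $A_x$ is invertible, then $\norm{A_x^{-1}}\le\norm{\hat A_x^{-1}}\le\norm{A_x^{-1}}\norm P+\norm Q$. We can therefore mostly work with an operator $T=\hat A$ on all of $Y$.

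\subsection{Limit operators of Fredholm operators}

\begin{lemma}\label{lem:compact}
Let $L\in\calK(Y)$, $x\in\Omega$, $[f_n]\in Y_x$ and $r>0$. Then $\chi_r[Lf_n]=0$.
\end{lemma}

\begin{proof}
We may assume that $f_n$ is supported in $B[x_n,t]$ for a fixed $t$. The limit $h:=\lim_\U Lf_n$ exists in norm. If $p<\infty$, then $\chi_{x_n,r}h\to0$. If $p=\infty$, every subsequence of $(f_n)$ has a disjointly supported subsequence. The latter is weakly null, because its finite sums with unimodular coefficients are uniformly bounded. So $(f_n)$ is weakly null and $h=0$.
\end{proof}

\begin{proposition}\label{prop:easy}
Let $T\in\BDO^p$ be Fredholm and $G\in\calL(Y)$ a regularizer. Then $T_\loc$ and all $T_x$, $x\in\Omega$, are invertible, and
\begin{equation}\label{eq:easy}
\norm f\le\lim_\U\norm{GTf_n}\qquad(x\in\Omega,\ f=[f_n]\in Y_x).
\end{equation}
\end{proposition}

\begin{proof}
Write $GT=I-L_1$ and $TG=I-L_2$ with $L_1,L_2$ compact. For any sequence $x$ and $f=[f_n]\in Y_x$,
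\[\chi_rf=\chi_r[GTf_n]+\chi_r[L_1f_n],\qquad\bigl\lVert T_x\chi_r[Gf_n]-\chi_rf+\chi_r[L_2f_n]\bigr\rVert\le\eta_T(r)\norm G\norm f.\]
If $x\in\Omega$, the terms containing $L_1,L_2$ vanish. Letting $r\to\infty$, we obtain \eqref{eq:easy} and see that $T_x$ has dense range. So $T_x$ is invertible.

If $x=o$, these terms belong to $Y_{\mathrm c}$, and so does $\chi_rGh$ for every $h\in Y_{\mathrm c}$. The first identity gives $\dist(f,Y_{\mathrm c})\le\norm G\norm{T_of-h}$, so $T_\loc$ is bounded below. The second relation shows that $T_\loc$ has dense range.
\end{proof}

\subsection{Lower norm}

Let $\tau$ be as in \eqref{eq:tau}. Let $\tau_r(z)$ be the supremum of $\tau(g)$ over all $g\ne0$ supported in $B[z,r]$. Let $\tau_x$ be the supremum of the corresponding quotient for $(T_1)_x,(T_2)_x$ over $Y_x\setminus\{0\}$. By the definition of $Y_x$,
\begin{equation}\label{eq:taux}
\tau_x=\sup_r\lim_\U\tau_r(x_n)\le\tau_\infty:=\sup_r\limsup_{d(o,z)\to\infty}\tau_r(z)\qquad(x\in\Omega).
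\end{equation}
The repeated localization in the next proof is the idea of Lindner and Seidel \cite{LS}.

\begin{proposition}\label{prop:attained}
If $p=\infty$ or $X$ has property \Ainf, then $\tau_x=\tau_\infty$ for some $x\in\Omega$.
\end{proposition}

\begin{proof}
Take $s_k$ from Lemma \ref{lem:localization} for $\delta=2^{-k}$, and fix $n$. For a suitable $r$ there are arbitrarily distant points $z$ with $\tau_r(z)>\tau_\infty-2^{-n}$. Choose one so distant that $B[z,r]$ misses $B[o,n]$ and that all its Borel subsets are $(2^{-k},s_k)$-good for $k\le n$. Start with a function $g$ supported in $B[z,r]$ with $\tau(g)>\tau_\infty-2^{-n}$, and localize successively for $k=n,\dots,1$. This produces sets $B[z,r]\supseteq Z_n\supseteq\dots\supseteq Z_1$ with $\diam Z_k\le s_k$ and functions $g_k\ne0$ supported in $Z_k$ with
\[\tau(g_k)\ge\tau_\infty-2^{-n}-\sum_{j=k}^n2^{-j}=\tau_\infty-2^{1-k}.\]
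Pick $x_n\in Z_1$. Then $Z_k\subseteq B[x_n,s_k]$, so $\tau_{s_k}(x_n)\ge\tau_\infty-2^{1-k}$ for $k\le n$. The sequence $x=(x_n)$ lies in $\Omega$, and \eqref{eq:taux} gives $\tau_x=\tau_\infty$.
\end{proof}

\begin{proposition}\label{prop:uniform}
Suppose that $p\in\{1,\infty\}$ or that $X$ has property \Ainf. If $T\in\BDO^p$ and $T_x$ is invertible for all $x\in\Omega$, then $\sup_{x\in\Omega}\norm{T_x^{-1}}<\infty$.
\end{proposition}

\begin{proof}
For $T_1=I$ and $T_2=T$ we have $\tau_x=(1+\norm{T_x^{-1}}^{-1})^{-1}$. If $p>1$, Proposition \ref{prop:attained} shows that $\norm{T_x^{-1}}$ attains a maximum.

Let $p=1$. We claim that there is an $m\in\N$ such that, for every $z\notin B[o,m]$ and every $g$ supported in $B[z,1]$, some $u$ supported in $B[z,m]$ satisfies
\begin{equation}\label{eq:half}
\norm u\le m\norm g,\qquad\norm{Tu-g}\le\tfrac12\norm g.
\end{equation}
Otherwise choose for each $m=n$ a counterexample $(x_n,g_n)$ with $\norm{g_n}=1$. Then $x\in\Omega$ and $[g_n]\in Y_x=\ran T_x$. So there are an $r$ and a bounded sequence of functions $u_n$ supported in $B[x_n,r]$ with $\lim_\U\norm{Tu_n-g_n}<\frac12$. This contradicts the choice of $g_n$ for some large $n$.

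Now let $x\in\Omega$ and let $g_n$ be supported in $B[x_n,r]$. For large $n$ we apply the claim to each $\1_{X_j}g_n$ and add the solutions. Since $p=1$, the sum $u_n$ satisfies \eqref{eq:half} for $g_n$, and it is supported in $B[x_n,r+m+1]$. Hence $\norm{T_x^{-1}g}\le(m+\frac12\norm{T_x^{-1}})\norm g$ for $g$ in a dense subspace of $Y_x$. It follows that $\norm{T_x^{-1}}\le2m$.
\end{proof}

\subsection{The Fredholm criterion}

In the next two statements $T\in\BDO^p$, all $T_x$ with $x\in\Omega$ are invertible, and $\sup_{x\in\Omega}\norm{T_x^{-1}}<C<\infty$.

\begin{lemma}\label{lem:local}
For every $\varepsilon>0$ there is an $s>0$ with the following property. For every $r>0$ there is a ball $K$ such that, for all Borel sets $Z\subseteq X\setminus K$ with $\diam Z\le r$:
\begin{itemize}
\item[(i)] $\norm f\le C\norm{Tf}$ for all $f$ supported in $Z$;
\item[(ii)] for every $g$ supported in $Z$ there is a $u$ supported in $N_s(Z)$ with $\norm u\le C\norm g$ and $\norm{Tu-g}\le\varepsilon\norm g$.
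\end{itemize}
\end{lemma}

\begin{proof}
Fix $r$. If (i) failed outside every ball, there would be $x\in\Omega$ and unit vectors $f_n$ supported in $B[x_n,r]$ with $\norm{T_x[f_n]}\le1/C$. This is impossible.

Next consider (ii) with $\frac\varepsilon2$ in place of $\varepsilon$ and without the condition on the support of $u$. If this failed outside every ball, there would be $x\in\Omega$ and unit counterexamples $g_n$ supported in $B[x_n,r]$. But $[u_n]:=T_x^{-1}[g_n]$ satisfies $\norm{u_n}<C$ and $\norm{Tu_n-g_n}<\frac\varepsilon2$ for $\U$-almost all $n$.

Finally choose $s$ with $C\eta_T(s)\le\frac\varepsilon2$, which does not depend on $r$, and let $\chi:=\max\{0,1-\dist(\cdot,Z)/s\}$. Since $T\chi u-g=\chi(Tu-g)+(T\chi-\chi T)u$, the function $\chi u$ satisfies (ii).
\end{proof}

We now remove the restriction on the diameter.

\begin{proposition}\label{prop:global}
Suppose that $p\in\{1,\infty\}$ or that $X$ has property A.
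\begin{itemize}
\item[(i)] There is a bounded set such that $\norm f\le2C\norm{Tf}$ for all $f$ supported outside it.
\item[(ii)] For every $\varepsilon>0$ there is a bounded set such that $\dist(g,\ran T)\le\varepsilon\norm g$ for all $g$ supported outside it.
\end{itemize}
\end{proposition}

\begin{proof}
For $0<\varepsilon\le1$ take $s$ from Lemma \ref{lem:local} and a band operator $T'$ with $\norm{T-T'}\le\varepsilon$. Choose $R>\prop(T')$. Put $b:=\norm T+1\ge\norm{T'}$ and pick $z_j\in X_j$. In (ii) it suffices to obtain the bound $c\varepsilon\norm g$ with $c$ depending only on $C$ and $b$.

\medskip
\emph{Proof of (i) if $p=\infty$ or $X$ has property A.} Apply Lemma \ref{lem:localization}(i) with $T_1=I$, $T_2=T$ and $\delta=\frac{2C}{2C+1}-\frac C{C+1}$. Let $r$ be the diameter it provides, and take $K$ from Lemma \ref{lem:local}. Then $\tau\le\frac C{C+1}$ on functions supported in a subset of $X\setminus K$ of diameter at most $r$. Hence $\tau(f)\le\frac{2C}{2C+1}$ for all $f\ne0$ supported outside $K$, which is (i).

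\medskip
\emph{Proof of (i) if $p=1$.} Let $\rho:=R+s+2$, take $K$ for $r=2\rho$, and let $f$ be supported in $\{\dist(\cdot,K)>\rho+1\}$. Put
\[f_i:=\1_{X_i}f,\qquad g_{ij}:=\1_{X_j}T'f_i,\qquad\text{so that}\quad\sum_{i,j}\norm{g_{ij}}\le b\norm f.\]
If $f_i\ne0$, then $B[z_i,\rho]$ misses $K$. If $g_{ij}\ne0$, then $N_s(X_j)\subseteq B[z_i,\rho]$. By Lemma \ref{lem:local}(ii) there are $u_{ij}$ supported in $N_s(X_j)$ with $\norm{u_{ij}}\le C\norm{g_{ij}}$ and $\norm{Tu_{ij}-g_{ij}}\le\varepsilon\norm{g_{ij}}$.

We sum the absolutely summable array $(u_{ij})$ first along rows and then along columns. The function $f_i-\sum_ju_{ij}$ is supported in $B[z_i,\rho]$, and $\sum_iu_{ij}$ is supported in $N_s(X_j)$. Lemma \ref{lem:local}(i) applies to both, unless they vanish, and gives
\[\Bigl\lVert f_i-\sum_ju_{ij}\Bigr\rVert\le C\varepsilon\Bigl(\norm{f_i}+\sum_j\norm{g_{ij}}\Bigr),\qquad\Bigl\lVert\sum_iu_{ij}\Bigr\rVert\le C\Bigl(\norm{\1_{X_j}T'f}+\varepsilon\sum_i\norm{g_{ij}}\Bigr).\]
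Adding these inequalities over $i$ and over $j$, respectively, we obtain
\[\norm f\le C\norm{Tf}+2C(1+b)\varepsilon\norm f.\]
For small $\varepsilon$ this is (i).

\medskip
\emph{Proof of (ii) if $p=1$.} Take $K$ for $r=1$, apply Lemma \ref{lem:local}(ii) to each $\1_{X_j}g$, and add the solutions.

\medskip
\emph{Proof of (ii) if $1<p<\infty$.} By Proposition \ref{prop:sparse}, $X$ is $(2R+2s,\varepsilon^p,r)$-sparsifiable for some $r$. Take $K$ for this $r$, and let $g$ be a unit vector supported outside $K$. Choose sets $F_k$ for the measure $\norm{g(\cdot)}_E^p\,\mathrm d\mu$; we may assume that they miss $K$. Take $u_k$ from Lemma \ref{lem:local}(ii) for $g_k:=\1_{F_k}g$. Both $u_k$ and $T'u_k-g_k$ are supported in $N_{R+s}(F_k)$, and these sets are disjoint. Moreover, $\norm{T'u_k-g_k}\le(1+C)\varepsilon\norm{g_k}$. So $u:=\sum_ku_k$ satisfies $\norm u\le C$ and
\[\norm{Tu-g}\le C\varepsilon+(1+C)\varepsilon+\varepsilon.\]

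\medskip
\emph{Proof of (ii) if $p=\infty$.} Choose $t\ge R+2$ with $\eta_T(t)\le\varepsilon$, and take $K$ for $r=6t$. Let $g$ be a unit vector supported in $\{\dist(\cdot,K)>7t\}$ and put $g_j:=\1_{B[z_j,3t]}g$. If $g_j\ne0$, then $\dist(z_j,K)>4t$. So there are $u_j$ with $\norm{u_j}\le C$ and $\norm{Tu_j-g_j}\le\varepsilon$, where $u_j=0$ if $g_j=0$.

These local solutions nearly agree on neighbouring cells. Indeed, let $\dist(X_i,X_j)<R$, so that $d(z_i,z_j)\le t$, and let $\chi:=\chi_{z_i,t}$. Then $\chi g_i=\chi g_j$. Unless $u_i=u_j=0$, the ball $B[z_i,2t]$ misses $K$, and Lemma \ref{lem:local}(i) yields
\[\norm{\1_{X_i}(u_i-u_j)}\le\norm{\chi(u_i-u_j)}\le C\norm{T\chi(u_i-u_j)}\le C(2\varepsilon+2C\varepsilon).\]
Let $u$ be the function that equals $u_i$ on $X_i$ for each $i$. Then $\norm u\le C$. The function $\1_{X_j}T'(u-u_j)$ depends only on the restriction of $u-u_j$ to the cells $X_i$ with $\dist(X_i,X_j)<R$. Therefore, for every $j$,
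\begin{align*}
\norm{\1_{X_j}(Tu-g)}&\le\norm{Tu_j-g_j}+\norm{(T-T')(u-u_j)}+\norm{\1_{X_j}T'(u-u_j)}\\
&\le\varepsilon+2C\varepsilon+2bC(1+C)\varepsilon.\qedhere
\end{align*}
\end{proof}

\begin{theorem}\label{thm:main}
Under Assumptions \ref{ass:space} and \ref{ass:projection}, consider the following statements about $A\in\calA^p$.
\begin{itemize}
\item[(a)] $A$ is Fredholm.
\item[(b)] $A_\loc$ and all $A_x$, $x\in\Omega$, are invertible, and $\sup_{x\in\Omega}\norm{A_x^{-1}}<\infty$.
\item[(c)] $A_\loc$ and all $A_x$, $x\in\Omega$, are invertible.
\end{itemize}
Then (a)$\Rightarrow$(b)$\Rightarrow$(c), and (a) implies $\norm{A_x^{-1}}\le\norm{(A+\calK(M^p))^{-1}}$. If $X$ has property \Ainf, then (b) and (c) are equivalent. If $p\in\{1,\infty\}$ or $X$ has property A, then all three are equivalent. For locally compact $P$ the condition on $A_\loc$ can be omitted.
\end{theorem}

\begin{proof}
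Let $T:=\hat A$. If $G_0$ is a regularizer of $A$, then $G_0P+Q$ is one of $T$. So Proposition \ref{prop:easy} shows that (a) implies (c). Elements of $\ran P_x$ have representatives in $M^p$, so \eqref{eq:easy} gives $\norm{A_x^{-1}}\le\norm{G_0}$. This proves (b) and the norm bound. The implication (c)$\Rightarrow$(b) follows in all stated cases from Proposition \ref{prop:uniform}. It remains to deduce (a) from (b) when Proposition \ref{prop:global} applies.

Let $(f_n)$ be bounded with $Tf_n\to0$. For large $r$, Proposition \ref{prop:global}(i) gives
\[\norm{(1-\chi_{o,r})f_n}\le2C\bigl(\norm{Tf_n}+\eta_T(r)\norm{f_n}\bigr).\]
Hence $[f_n]\in Y_o$ and $T_o[f_n]=0$. As $T_\loc$ is injective, $[f_n]\in Y_{\mathrm c}$, so $(f_n)$ has a convergent subsequence. This shows that $T$ has finite-dimensional kernel and closed range.

Now let $(\varphi_n)$ be a sequence in the unit ball of $\ker T^*$. Let $\varphi\in\ker T^*$ be its weak$^*$ limit along $\U$ and put $\psi_n:=\varphi_n-\varphi$. The functional $[g_n]\mapsto\lim_\U\psi_n(g_n)$ on $Y_o$ vanishes on $Y_{\mathrm c}$ and on $\ran T_o$. Since $T_\loc$ is surjective, it is zero. Thus $\lim_\U\norm{\psi_n\circ\1_K}=0$ for every ball $K$. Given $\varepsilon>0$, Proposition \ref{prop:global}(ii) provides a ball $K$ with $\norm{\psi_n\circ\1_{X\setminus K}}\le2\varepsilon$ for all $n$. Hence $\lim_\U\norm{\psi_n}=0$. So the unit ball of $\ker T^*$ is compact, and $T$ and $A$ are Fredholm.
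\end{proof}

Applying the theorem to $A-\lambda I$ gives the essential spectrum.

\begin{corollary}
If $p\in\{1,\infty\}$ or $X$ has property A, then every $A\in\calA^p$ satisfies
\[\sigma_{\mathrm{ess}}(A)=\sigma(A_\loc)\cup\bigcup_{x\in\Omega}\sigma(A_x).\]
The set $\sigma(A_\loc)$ is empty if $P$ is locally compact.
\end{corollary}

\subsection{The essential norm}

For $\ell_p(\Z^n)$ the next formula is in \cite{HLS}. On subspaces, the estimates in \cite{FH,HS} determine the essential norm up to the factor $\norm P$. The term $\norm{T_2g}$ in \eqref{eq:tau} removes this loss.

\begin{theorem}\label{thm:norm}
Let $P$ be locally compact, and suppose that $p=\infty$ or that $X$ has property A. Then
\[\norm{A+\calK(M^p)}=\max_{x\in\Omega}\norm{A_x}\qquad(A\in\calA^p).\]
\end{theorem}

\begin{proof}
Let $a:=\norm{A+\calK(M^p)}$. For $L\in\calK(M^p)$ and $f=[f_n]\in\ran P_x$ with $f_n\in M^p$, Lemma \ref{lem:compact} gives $\chi_rA_xf=\chi_r[(A+L)f_n]$. Letting $r\to\infty$, we get $\norm{A_x}\le a$. We may thus assume $a>0$.

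Take $T_1=AP$ and $T_2=Q$. We have $\norm{P_xg}\le\norm g+\norm{Q_xg}$ on $Y_x$, with equality on $\ran P_x$, so $\tau_x=\norm{A_x}$. By Proposition \ref{prop:attained} it suffices to show $\tau_\infty\ge a$. Let $0<\delta<a$ and take $s$ from Lemma \ref{lem:localization}(i). For every $r$ the operator $AP\chi_{o,r}|_{M^p}$ is compact. So there is a unit vector $f\in M^p$ such that $g:=(1-\chi_{o,r})f$ satisfies $\norm{APg}\ge a-\delta$. Also $\norm g\le1$, and $\norm{Qg}\le\eta_Q(r)$ because $Qf=0$. Localizing $g$, we find $z\notin B[o,r]$ with
\[\tau_s(z)\ge\frac{a-\delta}{1+\eta_Q(r)}-\delta.\]
Now let $r\to\infty$ and then $\delta\to0$.
\end{proof}

\section{Necessity of the geometric conditions}\label{sec:necessity}

In this section $1<p<\infty$, and $\mu$ and $E$ are arbitrary as in Assumption \ref{ass:space}. Graph Laplacians are used to construct ghosts on $\ell_2$ in \cite{RW}. We use the random walks on the graphs of Proposition \ref{prop:graph}, whose norms do not depend on the number of neighbours.

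\begin{lemma}\label{lem:walk}
Let $0<\varepsilon\le1$ and $\theta:=(1-\varepsilon^2/64)^{\min\{1/p,\,1-1/p\}}<1$. Suppose that $Z$ is not $(R,\varepsilon,2S+6)$-decomposable. Then there are a bounded Borel set $D\subseteq N_2(Z)$, a finite rank projection $P_0=\1_DP_0\1_D$ and an operator $V=P_0VP_0$ such that:
\begin{itemize}
\item[(i)] $P_0$ and $V$ have norm $1$ and propagation at most $R+4$;
\item[(ii)] $V$ has a non-zero fixed vector;
\item[(iii)] $\norm{Vf}\le\theta\norm f$ whenever $f$ is supported in a set of diameter at most $S$.
\end{itemize}
\end{lemma}

\begin{proof}
Take $(W,w)$ from Proposition \ref{prop:graph} with $S+2$ in place of $S$, and give $W$ the measure $\deg$. Let
\[\Pi f(u):=\frac1{\deg u}\sum_vw(u,v)f(v),\qquad\Lambda:=\tfrac12(I+\Pi).\]
The operator $\Lambda$ fixes the constants and is a contraction on $\ell_q(W,\deg)$ for $1\le q\le\infty$. For $q=2$ it satisfies $0\le\Lambda\le I$.

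We repeat the proof of Cheeger's inequality. Let $f$ be supported in $F\subseteq W$ with $\diam F\le S+2$. Integrating \eqref{eq:expansion} over the level sets of $|f|^2$ and using the Cauchy--Schwarz inequality, we get
\[\frac\varepsilon4\norm f_2^2\le\frac12\sum_{u,v}w(u,v)\bigl||f(u)|^2-|f(v)|^2\bigr|\le\sqrt2\,\langle(I-\Pi)f,f\rangle^{1/2}\norm f_2.\]
Hence $\norm{\Lambda f}_2^2\le\langle\Lambda f,f\rangle\le(1-\varepsilon^2/64)\norm f_2^2$. By the Riesz--Thorin theorem, $\Lambda\1_F$ has norm at most $\theta$ on $\ell_p(W,\deg)$.

Choose disjoint Borel sets $D_u\subseteq B[u,1]$, $u\in W$, with $0<\mu(D_u)<\infty$, and let $D$ be their union. Choose unit vectors $e\in E$ and $e^*\in E^*$ with $e^*(e)=1$. With $a_u:=(\deg u/\mu(D_u))^{1/p}$ define
\[Jf:=\sum_ua_uf(u)\1_{D_u}e,\qquad(J'g)(u):=\frac1{a_u\mu(D_u)}\int_{D_u}e^*(g)\,\mathrm d\mu.\]
Then $J\colon\ell_p(W,\deg)\to Y$ is an isometry, $J'$ is a contraction and $J'J=I$. If $g$ is supported in a set of diameter at most $S$, then the support of $J'g$ has diameter at most $S+2$. So $P_0:=JJ'$ and $V:=J\Lambda J'$ have the required properties.
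\end{proof}

\begin{theorem}\label{thm:necessity}
Let $1<p<\infty$. In each of the following cases there are a locally compact band projection $P$ of norm $1$ and an $A\in\calA^p$, with $AP$ a band operator, that have the stated properties.
\begin{itemize}
\item[(i)] If $X$ does not have property A: all $A_x$ are invertible with uniformly bounded inverses, but $\ker A$ is infinite-dimensional.
\item[(ii)] If $X$ does not have property \Ainf: all $A_x$ are invertible, but $\sup_{x\in\Omega}\norm{A_x^{-1}}=\infty$.
\end{itemize}
\end{theorem}

\begin{proof}
In case (i) put $k_m:=m$ and $c_m:=1$. In case (ii) let $(k_m)$ take every value in $\N$ infinitely often and put $c_m:=1-1/k_m$. There are $R$ and $\varepsilon\le1$ such that, for each $k$, the complement of any bounded set contains a set that is not $(R,\varepsilon,2k+6)$-decomposable. In case (i) this is Lemma \ref{lem:far}. In case (ii) it follows from Definition \ref{def:A}, and the sets can be chosen of diameter at most some $t_k$.

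By Lemma \ref{lem:walk} with $S=k_m$ we choose $D_m,P_m,V_m$ recursively, so that $D_m$ has distance at least $m$ from $o$ and from $D_1,\dots,D_{m-1}$. Define the strongly convergent sums
\[P:=\sum_mP_m,\qquad V:=\sum_mc_mV_m,\qquad\text{and put}\quad A:=(I-V)|_{\ran P}.\]
Then $P$ and $V$ are band operators and $\hat A=I-V$. A bounded set meets only finitely many $D_m$, so $P$ is locally compact. Let $x\in\Omega$ and $r>0$. For large $n$ the ball $B[x_n,r]$ meets at most one $D_m$, and each fixed $D_m$ is met for only finitely many $n$.

(i) By Lemma \ref{lem:walk}(iii), $\norm{V_x}\le\theta$. So $A_x$ is invertible and $\norm{A_x^{-1}}\le(1-\theta)^{-1}$. The fixed vectors of all $V_m$ lie in $\ker A$.

(ii) Suppose $V_x\ne0$. Then for some $r_0$ and $\U$-almost all $n$ the ball $B[x_n,r_0]$ meets a set $D_{m(n)}$. For each $r\ge r_0$ and $\U$-almost all $n$, the ball $B[x_n,r]$ meets no other $D_m$. If $\lim_\U k_{m(n)}=\infty$, then $\norm{V_x}\le\theta$. Otherwise $k_{m(n)}$ equals some $k$ for $\U$-almost all $n$, and $\norm{V_x}\le1-1/k$. Thus every $A_x$ is invertible.

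Now fix $k$. Let $m(1)<m(2)<\dots$ be the indices with $k_m=k$, and choose $x_n\in D_{m(n)}$. Unit fixed vectors $f_n$ of $V_{m(n)}$ are supported in $B[x_n,t_k+4]$, and $A_x[f_n]=\frac1k[f_n]$. Hence $\norm{A_x^{-1}}\ge k$.
\end{proof}

Theorems \ref{thm:main} and \ref{thm:necessity} together prove (I), (II) and (III). In case (i) the operator $V|_{\ran P}$ has essential norm $1$, while its limit operators have norm at most $\theta$. So for $1<p<\infty$ property A is also necessary for Theorem \ref{thm:norm}. We further obtain the equivalences of \cite{BNSWW,CTWY,Sa} without bounded geometry.

\begin{corollary}
Let $1<p<\infty$. The following are equivalent.
\begin{itemize}
\item[(i)] $X$ has property A.
\item[(ii)] $X$ has the metric sparsification property.
\item[(iii)] (Operator norm localization.) For all $R>0$ and $c<1$ there is an $S$ such that every $T\in\calL(Y)$ with $\prop(T)<R$ satisfies $\norm{Tf}\ge c\norm T$ for some unit vector $f$ supported in a set of diameter at most $S$.
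\end{itemize}
\end{corollary}

\begin{proof}
Proposition \ref{prop:sparse} gives (i)$\Rightarrow$(ii). For (ii)$\Rightarrow$(iii) use \eqref{eq:pieces} with $T_1=T$ and $T_2=0$; it yields $\tau^*\ge\norm{Tg}-\varepsilon^{1/p}\norm T$ for every unit vector $g$. If (i) fails, then (iii) fails by Lemmas \ref{lem:far} and \ref{lem:walk}.
\end{proof}

\section{Applications and special cases}\label{sec:applications}

\subsection{Spaces with shifts}\label{sec:shifts}

When shifts are available, the operators $A_x$ are limits of shifted copies of $A$.

\begin{proposition}\label{prop:shifts}
Let $U_z$, $z\in X$, be surjective linear isometries of $Y$ with $U_z\1_{B[z,r]}=\1_{B[o,r]}U_z$ for all $r$. Suppose that
\[\mathcal C_r:=\{U_zP\1_{B[z,r]}f:\ z\in X,\ \norm f\le1\}\]
is relatively compact for all $r$. Then for $A\in\calA^p$, $x\in\Omega$ and $g\in Y_{\mathrm c}$ the limits
\[P'g:=\lim_\U U_{x_n}PU_{x_n}^{-1}g,\qquad A'g:=\lim_\U U_{x_n}APU_{x_n}^{-1}g\]
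exist in norm, and $A_x$ is isometrically similar to $A'|_{\ran P'}$.
\end{proposition}

\begin{proof}
The classes $[f_n]$ for which $J[f_n]:=\lim_\U U_{x_n}f_n$ exists in $Y_{\mathrm c}$ form a closed subspace of $Y^\U$, on which $J$ is isometric. This subspace contains all classes $[P\1_{B[x_n,r]}f_n]$, and hence $\ran P_x$. For $g\in Y_{\mathrm c}$ the class $\tilde g:=[U_{x_n}^{-1}g]$ lies in $Y_x$. So the limits exist, with $P'g=JP_x\tilde g$ and $A'g=JA_xP_x\tilde g$. If $g=Jf$ with $f\in\ran P_x$, then $\tilde g=f$. Therefore $\ran P'=J(\ran P_x)$ and $A'Jf=JA_xf$.
\end{proof}

Suppose that Assumptions 4.1--4.3 of \cite{HS} hold, with $\mu\ne0$. Then $P$ is locally compact, and $\mu$ has full support because it is quasi-invariant under the shifts. For fixed $t$ and $r$, the operators $\1_{B[o,t]}U_zPU_z^{-1}\1_{B[o,r]}$ are compact. They form a relatively norm compact family, since they extend continuously to $z\in\beta X$. As $P$ is band-dominated, $\norm{\1_{X\setminus B[z,t]}P\1_{B[z,r]}}\to0$ uniformly in $z$ as $t\to\infty$. Thus $\mathcal C_r$ is totally bounded. By Proposition \ref{prop:shifts}, $A_x$ is isometrically similar to the limit operator of \cite{HS} at the point $\lim_\U x_n\in\beta X\setminus X$. Every limit operator of \cite{HS} occurs in this way, because the weak operator topology is metrizable on bounded sets in their setting.

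Hence Theorem \ref{thm:main} contains \cite[Theorem 4.38]{HS}. Theorem \ref{thm:norm} gives the exact essential norm in their setting, in particular on the Fock and Bergman spaces of \cite[Section 6]{HS} for $p\ne2$. By Remark \ref{rem:homogeneous} and Theorem \ref{thm:necessity}, on a space with a transitive isometry group and for $1<p<\infty$, even the implication (c)$\Rightarrow$(b) for all $P$ and $A$ forces property A.

\subsection{Discrete spaces of bounded geometry}

Let $X$ be uniformly locally finite, $\mu$ the counting measure, $E=\C$ and $P=I$. Let $X(x)$ be the set of sequences at bounded distance from $x\in\Omega$, modulo equality $\U$-almost everywhere. Balls of a given radius have boundedly many points. Therefore $Y_x=\ell_p(X(x))$ for $p<\infty$ and $Y_x=c_0(X(x))$ for $p=\infty$, and $A_x$ has the matrix entries $\lim_\U A(y_n,z_n)$. These are limit operators as in \cite{GQW,SW,Zh}. For $p=\infty$ note that an operator on $c_0$ is invertible exactly when its second adjoint on $\ell_\infty$ is.

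Theorem \ref{thm:main} thus removes property A from the scalar case of the criterion of \cite{Zh} on $\ell_1(X)$ and $\ell_\infty(X)$. The criterion holds, for example, on expanders and on non-exact groups.

\subsection{Trees and graphs of large girth}

Let $X$ be the vertex set of a countable unbounded tree with root $o$, where $o$ counts as its own parent. Let $\varrho_v(y)$ be the proportion of indices $0\le i<n$ for which $v$ is the $i$-th ancestor of $y$. These functions show that $X$ is $(R,2R/n,2n)$-decomposable. So all conclusions of Theorem \ref{thm:main} hold, however fast the vertex degrees grow. If the tree is locally finite and $\dim E<\infty$, then no condition on $A_\loc$ is needed.

Finally, let $X$ be a coarse disjoint union of finite connected $3$-regular graphs whose girth tends to infinity. This space does not have property A \cite{Wi2}. It has property \Ainf, because sufficiently distant sets of a given diameter are isometric to subsets of a tree. For $1<p<\infty$ the uniform bound on the inverses is therefore automatic on $X$, although it does not imply the Fredholm property.

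\end{document}
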